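\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\numberwithin{equation}{section}

\title{Dicritical divisors and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a sequence of admissible blow-ups over a smooth point of a complex
variety. An exceptional component is \emph{dicritical} for a rational function
if the function is not constant on it. Artal Bartolo and Veys proved, in any
dimension, that the dicritical components and their degrees can be prescribed.

We give a short proof of their theorem. On a single component, a power of a
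fiber coordinate has the required degree, and one interpolation formula extends
arbitrary functions on the components to a function on the ambient variety.
Neither curvettes nor estimates of multiplicities are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a smooth point of a complex algebraic variety $X_0$ of dimension
$n\geq 2$, and let $\pi:X_m\to X_0$ be a composition of admissible blow-ups
over~$p$, with exceptional components $E_1,\dots,E_m$. A rational function $h$
on $X_0$ induces a rational map $E_i\dashrightarrow\mathbb{P}^1$ for each~$i$.
When this map is not constant, $E_i$ is said to be \emph{dicritical}. Each
$E_i$ first appears as a projective space bundle, and the \emph{degree} of a
dicritical component is measured on a general line in a general fiber of that
bundle.

The question of which dicritical components can occur was first treated for
$n=2$. Abhyankar and Heinzer~\cite{AH:12} realized any finite set of prime
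divisors of a two-dimensional regular local ring as a dicritical set, and
in~\cite{AH:11} they began a theory in higher dimension. For surfaces,
Abhyankar and Artal Bartolo~\cite{aba:13,aba:14} prescribed both the components
and their degrees by means of products of curvettes. The following result in
arbitrary dimension is due to Artal Bartolo and Veys.

\begin{thm0}[{\cite[Theorem~1]{av:25}}]\label{thm:main}
Given a nonempty subset $J$ of $\{1,\dots,m\}$ and positive integers
$(d_j)_{j\in J}$, there is a rational function $h$ on $X_0$, indeterminate
at~$p$, such that each $E_j$ with $j\in J$ is dicritical of degree~$d_j$, and
no $E_j$ with $j\notin J$ is dicritical.
\end{thm0}

The proof in~\cite{av:25}, the only earlier one known to us, assembles $h$ from
equations of hypersurfaces of~$X_0$. It uses the hypercurvettes
of~\cite{vy:07} and the unimodularity of their valuation matrix, then a family
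of special hypersurfaces to correct the degree, and finally a perturbation,
controlled by a series of estimates, to make the function constant on the later
components.

We work on $X_m$ instead, which has the same function field as~$X_0$. The
conditions of Theorem~\ref{thm:main} concern the restrictions $h|_{E_i}$, and
\emph{these restrictions can be chosen freely and independently}. They need not
agree where two components meet, because $h$ may be indeterminate there. So it
is enough to find a function of degree $d_j$ on the projective bundle~$E_j$,
and the $d_j$-th power of a fiber coordinate is one.

The independence of the restrictions is classical. It is a form of Lagrange
interpolation, or of the Chinese remainder theorem. It also follows from the
approximation theorem for valuations of Krull~\cite{kr:32} and Artin and
Whaples~\cite{aw:45}; see~\cite[\S\S1 and~5]{adf:20} for the history. Our
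contribution is only to observe that it settles Theorem~\ref{thm:main}. We do
not invoke the approximation theorem, nor do we need the induction and the
passage to high powers of its usual proof. Since all the $E_i$ lie in one
quasi-projective variety, the single formula~\eqref{eq:h} suffices.

\smallskip
In \S\ref{sec:settings} we fix the notation and state the two textbook facts on
blow-ups that we use. In \S\ref{sec:rational} we recall the notion of degree
and treat one component. The interpolation formula is proved in
\S\ref{sec:extension}. In \S\ref{sec:dicritical} we deduce
Theorem~\ref{thm:main} and illustrate it on an example from~\cite{av:25}.

\section{Settings}\label{sec:settings}

Varieties are complex and irreducible, and $R(X)$ is the function field of a
variety~$X$. As in~\cite{av:25}, the map $\pi$ is a composition
\[
X_0\xleftarrow{\ \pi_1\ }X_1\xleftarrow{\ \pi_2\ }\cdots
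\xleftarrow{\ \pi_m\ }X_m,
\]
where $\pi_i$ blows up a smooth closed subvariety $Z_i\subset X_{i-1}$ of
codimension at least~$2$ and has exceptional divisor~$E_i$. Strict transforms
keep their names. The centers are \emph{admissible}: $Z_1=p$, and for $i>1$ the
center $Z_i$ lies in $E_1\cup\dots\cup E_{i-1}$ and has normal crossings with
this divisor. Thus $E_1,\dots,E_m$ are distinct prime divisors of $X_m$, all
mapped to~$p$.

Replacing $X_0$ by an open neighborhood of $p$ changes neither $R(X_0)$ nor the
$E_i$, so we take $X_0$ smooth and affine. We use the following facts.

\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} The blow-up of a quasi-projective variety along a proper closed
subvariety is a quasi-projective variety, birational to the original
one~\cite[Chapter~II, Proposition~7.16]{har}. Hence $X_m$ is a locally closed
subvariety of some $\mathbb{P}^N$, and $\pi^*$ identifies $R(X_0)$
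with~$R(X_m)$.

\item\label{B2} The blow-up of a smooth variety along a smooth center is
smooth, and its exceptional divisor is the projective bundle of a locally free
sheaf on the center~\cite[Chapter~II, Theorem~8.24]{har}. Hence, in $X_i$, the
projection $\sigma_i:E_i\to Z_i$ is a Zariski locally trivial
$\mathbb{P}^{n_i}$-bundle, where $n_i=n-\dim Z_i-1\geq 1$.
\end{enumerate}

We write $\ell_i$ for a general line in a general fiber of~$\sigma_i$.

\section{Rational functions}\label{sec:rational}

Let $h\in R(X_0)$. If its pull-back is regular at the generic point of $E_i$,
it has a restriction $h|_{E_i}\in R(E_i)$; otherwise $h|_{E_i}$ is the
constant~$\infty$. The later blow-ups are isomorphisms over the generic point
of $E_i$, since their centers have codimension at least~$2$. So the field
$R(E_i)$ and the restriction $h|_{E_i}$ are the same in $X_i$ and in~$X_m$.

\begin{dfn}[{see \cite[Definition~2.1]{av:25}}]
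The \emph{degree} of a non-constant function $\varphi\in R(E_i)$ is the
intersection number, in $E_i\subset X_i$, of $\ell_i$ with a general fiber
of~$\varphi$. The component $E_i$ is \emph{dicritical of degree $d$} for $h$ if
$h|_{E_i}$ is non-constant of degree~$d$, and \emph{non-dicritical} if
$h|_{E_i}$ is constant.
\end{dfn}

\begin{lemma}\label{lem:degree}
For all $i\in\{1,\dots,m\}$ and $d\geq 1$, the field $R(E_i)$ contains a
non-constant function of degree~$d$.
\end{lemma}

\begin{proof}
By~\ref{B2}, the bundle $\sigma_i$ is isomorphic to $V\times\mathbb{P}^{n_i}$
over some dense open set $V\subset Z_i$. Let $w_0,\dots,w_{n_i}$ be homogeneous
coordinates on the second factor. As $n_i\geq 1$, we may put
\[
\varphi:=\left(\frac{w_1}{w_0}\right)^{d}\in R(E_i).
\]
Over $V$, the fiber of $\varphi$ at $c\in\mathbb{C}^*$ has equation
$w_1^d=c\,w_0^d$. It cuts each $\{v\}\times\mathbb{P}^{n_i}$ in $d$ distinct
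hyperplanes, so its intersection number with $\ell_i$ is~$d$.
\end{proof}

\section{Construction of a common extension}\label{sec:extension}

\begin{lemma}\label{lem:extension}
For any $\varphi_1\in R(E_1),\dots,\varphi_m\in R(E_m)$, there is a function
$h\in R(X_0)$ such that $h|_{E_i}=\varphi_i$ for all~$i$.
\end{lemma}

\begin{proof}
We work in $X_m\subset\mathbb{P}^N$, see~\ref{B1}. A \emph{form} is a
homogeneous polynomial in the coordinates of $\mathbb{P}^N$, and $0$ counts as
a form of every degree.

For each $i$, write $\varphi_i=(A_i/B_i)|_{E_i}$, where $A_i$ and $B_i$ are
forms of equal degree and $B_i$ is not identically zero on~$E_i$. The set
$\bigcup_{k\neq i}E_k$ is closed in $X_m$ and does not contain $E_i$, so some
form $F_i$ vanishes on this set without being identically zero on~$E_i$.
Multiplying each $F_i$ by a power of a coordinate that is not identically zero
on $E_i$, we arrange that $F_1B_1,\dots,F_mB_m$ have the same degree. Put
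\begin{equation}\label{eq:h}
h:=\frac{F_1A_1+\dots+F_mA_m}{F_1B_1+\dots+F_mB_m}.
\end{equation}
On $E_i$, every $F_k$ with $k\neq i$ vanishes. Hence the numerator restricts to
$F_iA_i$ and the denominator to $F_iB_i$, which is not identically zero because
$E_i$ is irreducible. Therefore $h$ is an element of $R(X_m)=R(X_0)$, it is
regular at the generic point of $E_i$, and
\[
h|_{E_i}=\left.\frac{F_iA_i}{F_iB_i}\right|_{E_i}=\varphi_i.
\qedhere
\]
\end{proof}

\section{Functions with prescribed dicritical components}
\label{sec:dicritical}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j\in J$, Lemma~\ref{lem:degree} gives a non-constant
$\varphi_j\in R(E_j)$ of degree~$d_j$. For $j\notin J$, let $\varphi_j:=0$. By
Lemma~\ref{lem:extension}, some $h\in R(X_0)$ restricts to $\varphi_j$ on $E_j$
for every~$j$. It has the required dicritical components and degrees.

If $h$ defined a morphism to $\mathbb{P}^1$ near $p$, its pull-back would be
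constant on every $E_j\subset\pi^{-1}(p)$. Since $J\neq\emptyset$, this is not
the case, so $h$ is indeterminate at~$p$.
\end{proof}

\begin{example}
We take the modification of~\cite[Example~4.5]{av:25}: first the blow-up of the
origin of $\mathbb{C}^3$, then the blow-up of the conic $q:=xz-y^2=0$ in
$E_1\cong\mathbb{P}^2$. One chart of $X_2$ has coordinates
\[
s=\frac{x^3}{q},\qquad t=\frac{q}{x^2},\qquad u=\frac{y}{x}.
\]
There $E_1=\{s=0\}$ and $E_2=\{t=0\}$, and $\sigma_2$ is given by
$(s,u)\mapsto u$. Thus $u^{d_1}$ has degree $d_1$ on $E_1$, and $s^{d_2}$ has
degree $d_2$ on~$E_2$. In the affine version of~\eqref{eq:h} we can take
$F_1=t$, $F_2=s$ and $B_1=B_2=1$. For $J=\{1\}$, $\{2\}$ and $\{1,2\}$, this
gives respectively
\[
\frac{t\,u^{d_1}}{t+s},\qquad
\frac{s^{d_2+1}}{t+s},\qquad
\frac{t\,u^{d_1}+s^{d_2+1}}{t+s}.
\]
For $d_1=1$ the first function is
\[
\frac{y\,q^2}{x\,q^2+x^6}.
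\]
The solutions found in~\cite{av:25} have the shape $L'q^k/(L''q^k+L^{\ell})$,
with linear forms $L,L',L''$ and $2k+1<\ell<3k+1$. Interpolation leads directly
to the smallest such exponents, $k=2$ and $\ell=6$.
\end{example}

\begin{remarks}
\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item The proof does not use the normal crossings hypothesis. It also lets us
assign any value in $\mathbb{C}$ to each non-dicritical component.

\item In Theorem~\ref{thm:main} one can allow $d_j=0$ exactly for those $j$
with $\dim Z_j>0$. For such $j$, take $\varphi_j=\sigma_j^*\psi$ with
$\psi\in R(Z_j)$ non-constant; a general fiber of $\varphi_j$ misses~$\ell_j$.
If $Z_j$ is a point, then $E_j\subset X_j$ is a projective space, where every
hypersurface has positive intersection number with a line. This determines all
the systems of degrees that occur.

\item For $n=2$, the functions of~\cite{aba:13,aba:14} have the further
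property of lifting to morphisms on $X_m$ near $\pi^{-1}(p)$. This is not part
of \cite[Theorem~1]{av:25}, and we do not claim it for~\eqref{eq:h}. As noted
in~\cite{av:25}, it cannot hold for $n\geq 3$, where the indeterminacy locus of
$h$ has positive dimension at~$p$.
\end{enumerate}
\end{remarks}

\end{document}
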